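\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Qint}{Q_v^{\mathrm{int}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
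\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stacky curves of arbitrary genus]{The Brauer-Manin obstruction for
stacky curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that on a stacky curve of genus $g$ over a number field the
Brauer-Manin obstruction controls strong approximation for points of every
degree $d \geq 4g-1$. This is unconditional if the coarse space has genus $0$.
Otherwise we assume that its Jacobian has a finite Tate-Shafarevich group, and
we approximate at the finite places. For the stacky curves attached to
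generalized Fermat equations the result holds in every degree $d \geq 2$,
whatever the exponents. If the coarse space is $\PP^1$ then it holds in degree
$1$ exactly when the geometric fundamental group is abelian. We also show that
almost all members of a family of generalized Fermat equations of signature
$(2,3,5)$ fail the integral Hasse principle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a number field and $X$ a stacky curve over $k$. An integral model of
$X$ can have points everywhere locally without having an integral point.
Bhargava and Poonen \cite{BP} showed that this already happens in genus
$\frac12$. Santens \cite[Thm.~1.1]{San} explained all such failures in genus
$g<1$: the only obstruction to strong approximation is finite descent, and the
Brauer-Manin obstruction suffices if the geometric fundamental group is abelian.

Most stacky curves of arithmetic interest have genus $g \geq 1$. This is the
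case for the curve whose integral points are the primitive solutions of the
generalized Fermat equation $Ax^p+By^q=Cz^r$ with
$\frac1p+\frac1q+\frac1r \leq 1$. The fundamental group is then infinite, and if
$g>1$ there are only finitely many integral points, by Darmon and Granville
\cite{DG}. The various obstructions on such stacks have been compared with each
other \cite{LLLZ}, but this does not tell us whether any of them is the only
one. For finite descent that question contains a conjecture of Stoll \cite{Sto}.

For varieties there is one local-global principle which is expected to hold
regardless of the geometry. This is the conjecture of Colliot-Th\'el\`ene,
Sansuc, Kato and Saito that the Brauer-Manin obstruction controls zero-cycles,
see \cite[\S1]{Wit}. Our main result is a principle of this kind for integral
points on every stacky curve. It produces a single closed point, of any given
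degree above a bound which is linear in the genus.

Let $C$ be the coarse space of $X$, let $g_0$ be its genus and $J$ its Jacobian.
From now on $r$ is the number of geometric stacky points. We put
\[
  d_X := 2g_0+\max(r,2)-1, \qquad \text{so that} \qquad
  d_X \leq \max(1,4g-1).
\]
An \emph{adelic point of degree $d$} is a family $(D_v)_v$ of reduced effective
divisors of degree $d$ on the non-stacky parts of the curves $X_{k_v}$, almost
all of which consist of integral points. We give the details in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $X$ be a stacky curve over $k$ and let $d \geq d_X$. If $g_0>0$ then assume
that $\Sha(J)$ is finite. The Brauer-Manin obstruction is the only obstruction
to strong approximation for points of degree $d$, in the following sense.

Let $\cX$ be an integral model over $\cO_{k,S}$. Let $(D_v)_v$ be an adelic
point of degree $d$ which is integral outside $S$ and orthogonal to $\Br X$.
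Then there is a closed point $x$ of degree $d$, with residue field $L$, such
that
\begin{enumerate}
  \item $x \in \cX(\cO_{L,S})$;
  \item $x$ is arbitrarily close to $D_v$ for all finite $v \in S$, and also for
  all archimedean $v$ if $g_0=0$;
  \item $L$ is linearly disjoint from a given finite extension of $k$.
\end{enumerate}
\end{theorem}

The bound $d_X$ depends neither on the orders of the stabilizers nor on $k$, $S$
or the model. We have $d_X=1$ for the simply connected curves and for those of
genus $\frac12$, where we recover results of \cite{San}. For the integral Hasse
principle we obtain the following unconditional statement.

\begin{corollary}\label{cor:hasse}
Let $\cX$ be an integral model of a stacky curve with $g_0=0$, and assume that
its integral Brauer-Manin set is non-empty. For every $d \geq \max(2,r-1)$ there
are infinitely many extensions of $k$ of degree $d$ which are the residue field
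of an integral point of $\cX$.

If the orders of the stabilizers of the geometric stacky points are pairwise
coprime then it suffices that $\cX$ has points everywhere locally.
\end{corollary}

In particular this gives quadratic integral points on the generalized Fermat
curves of all signatures. The degree cannot be lowered to $1$ for these curves,
because the abelian case of Santens's theorem has a converse.

\begin{theorem}\label{thm:converse}
Let $X$ be a stacky curve over $k$ with coarse space $\PP^1_k$. The following
are equivalent.
\begin{enumerate}
  \item The geometric fundamental group of $X$ is abelian.
  \item The image of $X(k)$ is dense in $X(\A_k)^{\Br}$.
  \item Every integral model of $X$ with a non-empty integral Brauer-Manin set
  has an integral point.
\end{enumerate}
\end{theorem}

The first condition holds exactly if $r \leq 2$ or the signature is $(0;2,2,2)$,
see \cite[\S5]{BN}. It was observed in \cite[Rem.~4.8]{San} that the second
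condition fails for the signature $(0;2,3,5)$. Our proof follows Harari's
argument for weak approximation on varieties \cite{Har}.

Darmon and Granville \cite{DG} asked whether generalized Fermat equations of
signature $(2,3,5)$ satisfy the Hasse principle, see also \cite{APKK}. These
equations never have a Brauer-Manin obstruction. Nevertheless the answer is
negative.

\begin{theorem}\label{thm:235}
For every squarefree $a \geq 1$ coprime to $7$ the equation
\[
  a^2x^2+y^3=7z^5
\]
has a primitive solution in $\Z_\ell$ for every prime $\ell$. For all such $a$
outside a set of density $0$ it has no primitive solution in $\Z$.
\end{theorem}

Edwards \cite{Edw} gave an algorithm which solves any one equation of this
signature, and we claim no priority for individual counterexamples.

\begin{remark}
We do not settle whether finite descent is the only obstruction in degree $1$
when $g \geq 1$. Nor do we always reach the range $d>2g-1$ suggested by the
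Riemann-Roch theorem. If $r \geq 2$ then $d_X$ is the least integer in this range
exactly when the inverses of the orders of the $r$ stabilizers sum to at most
$1$. This includes the generalized Fermat curves of genus $g \geq 1$. For
$g_0=0$ and $d=r-2$ our construction leads to diagonal equations
$\sum c_\alpha z_\alpha^{e_\alpha}=0$ in $r$ variables, for which the
corresponding local-global problem is open.
\end{remark}

The use of the Riemann-Roch theorem to approximate zero-cycles by closed points
goes back to Salberger \cite{Sal} and Colliot-Th\'el\`ene \cite{CT00}.
Generalized Jacobians have been applied to integral points on affine curves by
Harari and Voloch \cite{HV} and by Liu and Xu \cite{LX}. On a proper stack we
have to make certain intersection multiplicities divisible by the orders of the
stabilizers at \emph{every} place outside $S$, so no place can be left free. We
show that the Brauer-Manin condition provides a line bundle together with a
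trivialization $\delta$ on the stacky locus. The sections whose value at each
stacky point is $\delta$ times the appropriate power are parametrized by a
weighted affine space, and we find the required point there.

\subsection*{Structure}
In \S2 we define points of degree $d$ and a class group which records their
position relative to the stacky locus. In \S3 we prove a local-global principle
for this class group. In \S4 we prove strong approximation for weighted affine
spaces and deduce Theorem \ref{thm:main} and Corollary \ref{cor:hasse}.
Theorems \ref{thm:converse} and \ref{thm:235} are proven in \S5.

\subsection*{Conventions}
A \emph{stacky curve} is a smooth, proper and geometrically connected
Deligne-Mumford stack of dimension $1$ whose generic stabilizer is trivial.
Finite sets of places $S$ always contain the archimedean places. An
\emph{integral model} of $X$ is a separated algebraic stack of finite type over
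some $\cO_{k,S}$ with generic fiber $X$. Local points carry the topology of
\cite{Chr}. For a $k$-algebra $K$ we write $K_v := K \otimes_k k_v$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Points of degree \texorpdfstring{$d$}{d}}
Let $P=\coprod_i P_i \subset C$ be the stacky locus and $C^\circ := C \setminus P$.
Let $K_i$ be the residue field of the closed point $P_i$ and $e_i$ the order of
its stabilizer. We put $K := \prod_i K_i$ and $N := \operatorname{lcm}(e_i)$.
For an element $z=(z_i)_i$ of $K$, or of a base change of $K$, we write
\[
  z^e := (z_i^{e_i})_i .
\]
We have $r=\dim_k K$ and $g=g_0+\frac12\sum_i [K_i:k](1-e_i^{-1})$. Hence
$r \leq 4(g-g_0)$, which gives the inequality $d_X \leq \max(1,4g-1)$.

The curve $X$ is the root stack of $C$ of order $e_i$ along each $P_i$
\cite[Lemma 5.3.10]{VZB}. We call $S$ \emph{large} if $N$ is invertible in
$\cO_{k,S}$, the curve $C$ extends to a smooth proper curve $\cC$ over
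$\cO_{k,S}$, and the closure $\cP=\coprod_i \cP_i$ of $P$ is \'etale over
$\cO_{k,S}$. The corresponding root stack of $\cC$ is the \emph{standard model}.
Any model agrees with the standard one after enlarging $S$. If $v \notin S$ and
$L/k_v$ is finite then a point of $C^\circ(L)$ is integral on the standard model
if and only if, for all $i$, the pullback of $\cP_i$ to $\Spec \cO_L$ has
multiplicity divisible by $e_i$.

\begin{definition}
A \emph{point of degree $d$} over $k_v$ is a reduced effective divisor $D_v$ of
degree $d$ on $C^\circ_{k_v}$. These form an open subset of
$(\Sym^d C^\circ)(k_v)$. Such a point is \emph{integral} on a model $\cX$ if
every closed point $x \in D_v$ lies in $\cX(\cO_{k_v(x)})$. An \emph{adelic point
of degree $d$} is a family $(D_v)_v$ which is integral for almost all $v$.

For $A \in \Br C^\circ$ and a divisor $D=\sum n_x x$ on $C^\circ_{k_v}$ we put
\[
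  \langle A,D\rangle_v := \sum_x n_x \inv_v \cores_{k_v(x)/k_v} A(x).
\]
An adelic point is \emph{orthogonal} to $A \in \Br X := H^2(X,\G_m)$ if
$\sum_v \langle A,D_v\rangle_v=0$.
\end{definition}

The sum is finite because $A$ spreads out to a model. It vanishes for a global
divisor by class field theory, so orthogonality to $\Br X$ is a necessary
condition in approximation problems of this kind.

Nearby points of degree $d$ have isomorphic residue algebras by Krasner's lemma.
It follows that integrality is an open condition. Moreover, a global point is
integral if and only if it is integral at every place \cite[Lemma 13]{BP}.

\subsection{A class group}
For a field $F \supset k$ let $\Pic(C_F,P)$ be the group of isomorphism classes
of pairs $(\cL,\delta)$, where $\cL$ is a line bundle on $C_F$ and $\delta$ is a
trivialization of $\cL|_{P_F}$. We define
\[
  Q(F) := \Pic(C_F,P)\big/\{(\cO,z^e) : z \in (K\otimes_k F)^\times\}
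\]
and let $Q^0(F)$ be the subgroup of classes of degree $0$. With
$\iota(t) := (\cO,t)$ we have an exact sequence
\begin{equation}\label{eq:Q}
  F^\times \to (K\otimes_k F)^\times/(K\otimes_k F)^{\times e}
  \xrightarrow{\iota} Q(F) \to \Pic C_F \to 0 .
\end{equation}
A divisor $D$ on $C^\circ_F$ has the class $[D] := (\cO(D),1) \in Q(F)$, and every
class is of this form. If $f$ is a rational function which is a unit along $P$
then $[\dv f]=\iota(f|_P)$.

Let $S$ be large and $v \notin S$. We let $\Qint \subset Q(k_v)$ be the subgroup
of classes of pairs consisting of a line bundle on $\cC_{\cO_v}$ and a
trivialization on $\cP_{\cO_v}$.

\begin{lemma}\label{lem:integral}
Let $S$ be large and $v \notin S$. Integrality refers to the standard model.
\begin{enumerate}
  \item If $D_v$ is integral then $[D_v] \in \Qint$.
  \item Let $\cL$ be a line bundle on $\cC_{\cO_v}$ with a trivialization
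  $\delta$ on $\cP_{\cO_v}$. Let $s$ be a section of $\cL$ such that
  $s|_P=z^e\delta$ for some $z \in K_v^\times$. Assume that the reduction of $s$
  is non-zero and has no multiple zero on $\cP$. Then all zeros of $s$ on
  $C_{k_v}$ are integral.
\end{enumerate}
\end{lemma}
\begin{proof}
All multiplicities can be computed over the maximal unramified extension of
$k_v$. There $\cP$ is a disjoint union of sections. Let $\alpha$ be one of them,
contained in $\cP_i$.

For the first part consider the line bundle attached to the closure of $D_v$. The
valuation of its canonical section at $\alpha$ is the sum, over the points $x$ of
$D_v$, of the multiplicity of the pullback of $\alpha$ to the valuation ring of
$x$. Each term is either $0$ or the multiplicity of the pullback of $\cP_i$, so it
is divisible by $e_i$. The canonical section thus becomes a trivialization on
$\cP_{\cO_v}$ after dividing by some $z^e$.

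For the second part let $x$ be a zero of $s$ whose closure meets $\alpha$. The
reduction of $s$ has a simple zero there, so the closure of $x$ is a section and
no other zero of $s$ meets $\alpha$. The intersection multiplicity of $x$ with
$\cP_i$ is therefore the valuation of $s(\alpha)$, which is divisible by $e_i$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $v$ be finite, let $d \geq d_X$ and let $U_v$ be a neighbourhood of a point
$D_v$ of degree $d$. There exists an $n \geq 1$ such that every element of
$[D_v]+nQ^0(k_v)$ is the class of a point of $U_v$.
\end{lemma}
\begin{proof}
The degree $0$ part of $\Pic(C_{k_v},P)$ is an open subgroup of $J_P(k_v)$, where
$J_P$ is the generalized Jacobian with modulus $P$. The tangent map at $D_v$ of
the Abel-Jacobi map on $\Sym^d C^\circ$ has cokernel
$H^1(C_{k_v},\cO(D_v-P))$. This vanishes since $d-r \geq 2g_0-1$. The image of
$U_v$ in $Q(k_v)$ is thus a neighbourhood of $[D_v]$.

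The image of $K_v^{\times e}$ is open in the group of $k_v$-points of the maximal
torus of $J_P$, so it is closed in $J_P(k_v)$. By \eqref{eq:Q} the topological
group $Q^0(k_v)$ is an extension of the profinite group $\Pic^0 C_{k_v}$ by a
finite group. It is therefore profinite, and every neighbourhood of $0$ contains
$nQ^0(k_v)$ for some $n$.
\end{proof}

\section{The Brauer group and the class group}
\subsection{Residues}
Let $B \subset \Br C^\circ$ be the subgroup of classes whose residue
$\chi_i \in H^1(K_i,\Q/\Z)$ at $P_i$ is killed by $e_i$ for all $i$. Every
$A \in B$ extends to $X$. Indeed, over the henselization of $C$ at $P_i$ it
differs from an unramified class by the cyclic algebra $(\chi_i,\pi)$, where $\pi$
is a uniformizer. The $\mu_{e_i}$-torsor of $e_i$-th roots of $\pi$ extends to the
root stack, hence so does this algebra. The local extensions glue by the
Mayer-Vietoris sequence for a Nisnevich square.

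Class field theory identifies the tuples $\chi=(\chi_i)_i$ with $e_i\chi_i=0$ with
the characters of the compact group $\A_K^\times/K^\times\A_K^{\times e}$. We
write $\chi_v$ for the restriction of $\chi$ to $K_v^\times$. The character $\chi$
vanishes on $\A_k^\times$ if and only if $\sum_i \cores_{K_i/k}\chi_i=0$.

Let $A \in B$ have residues $\chi$ and let $f \in k_v(C)^\times$ be a unit along
$P$. The corestrictions of the residues of the cup product $A \cup (f)$ sum to
zero \cite[II, Appendix, \S3]{SerGC}. This says that
$\langle A,\dv f\rangle_v=\pm\chi_v(f|_P)$, with a sign which only depends on
conventions. It follows that $\langle A,\cdot\rangle_v$ factors through $Q(k_v)$
and that
\begin{equation}\label{eq:reciprocity}
  \langle A,\iota(t)\rangle_v=\pm\chi_v(t) \qquad \text{for } t \in K_v^\times .
\end{equation}

\begin{lemma}\label{lem:lift}
Assume that $\Sha(J)$ is finite. Let $\chi$ be a character of
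$\A_K^\times/K^\times\A_K^{\times e}$ which vanishes on $\A_k^\times$. If $g_0>0$
then assume also that $\chi_v=0$ for all archimedean $v$. Then there is an
$A \in B$ with residues $\chi$.
\end{lemma}
\begin{proof}
Write $\overline{C} := C_{\overline{k}}$. We have
$\Br k(C)=H^2(k,\overline{k}(C)^\times)$ by Tsen's theorem. The residue maps are,
up to sign, the components of
\[
  \dv: H^2(k,\overline{k}(C)^\times) \to H^2(k,\Div \overline{C})
  =\bigoplus_{x \in C} H^1(k(x),\Q/\Z),
\]
see \cite[\S6.4]{GS}. Since $H^3(k,\G_m)=0$ the image of this map is the kernel of
$H^2(k,\Div \overline{C}) \to H^2(k,\Pic \overline{C})$. We have to show that the
image $c$ of $\chi$ in the latter group vanishes.

The degree map gives an exact sequence
\[
  0 \to H^2(k,J) \to H^2(k,\Pic \overline{C}) \to H^2(k,\Z)=H^1(k,\Q/\Z),
\]
and similarly over each $k_v$. The class $c$ maps to
$\sum_i \cores_{K_i/k}\chi_i=0$, so $c \in H^2(k,J)$. This finishes the proof if
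$g_0=0$. Otherwise $c$ vanishes at all real places because $\chi$ does. But
$H^2(k,J) \to \bigoplus_{v \text{ real}} H^2(k_v,J)$ is injective
\cite[Thm.~I.6.26]{Mil}.
\end{proof}

\subsection{A local-global principle for classes}
For an abelian group $M$ let $M^\wedge := \varprojlim_n M/nM$. Let
$\Pic' C_{k_v}$ be $\Pic C_{k_v}$ if $v$ is finite, and the cokernel of the norm
$\Pic C_{\overline{k_v}} \to \Pic C_{k_v}$ if $v$ is archimedean. We will use the
following consequence of the Cassels-Tate exact sequence, due to Saito \cite{Sai}
and Colliot-Th\'el\`ene \cite{CT99}. For this formulation see
\cite[Rem.~1.1(iv)]{Wit}.

\begin{theorem}\label{thm:saito}
If $\Sha(J)$ is finite then the following sequence is exact:
\[
  (\Pic C)^\wedge \to \prod_v (\Pic' C_{k_v})^\wedge \to \Hom(\Br C,\Q/\Z).
\]
\end{theorem}

Let $\Sigma$ be the set of all places of $k$ if $g_0=0$ and the set of finite
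places otherwise.

\begin{proposition}\label{prop:class}
Assume that $\Sha(J)$ is finite and that $S$ is large. Let $(D_v)_v$ be an adelic
point of degree $d$ which is integral on the standard model outside $S$ and
orthogonal to $\Br X$. For every $n \geq 1$ there is a class $q \in Q(k)$ of degree
$d$ such that
\begin{enumerate}
  \item $q \in \Qint$ for all $v \notin S$;
  \item $q \in [D_v]+nQ^0(k_v)$ for all finite $v$;
  \item if $g_0=0$ then $q=[D_v]$ in $Q(k_v)$ for all $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $2N$ divides $n$. By Theorem \ref{thm:saito} the classes of the
$D_v$ are the images of a single $\xi \in (\Pic C)^\wedge$. Its degree is $d$, as one
sees at any finite place. Since $\Pic C \cong \Pic^0 C \oplus \Z$ is finitely
generated we can write
\[
  \xi=\cL+ny
\]
with $\cL \in \Pic C$ of degree $d$ and $y \in (\Pic^0 C)^\wedge$. Choose a lift
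$q_0 \in Q(k)$ of $\cL$.

For finite $v$ the group $\Pic^0 C_{k_v}$ equals its completion, and
$\Pic C_{k_v}$ injects into its completion. So $y$ has an image
$y_v \in \Pic^0 C_{k_v}$ and $\cO(D_v)=\cL+ny_v$ in $\Pic C_{k_v}$. Lift $y_v$ to
$\tilde{y}_v \in Q^0(k_v)$. For $v \notin S$ we choose the lift in $\Qint$, which is
possible because $y_v$ extends to $\cC_{\cO_v}$ and $\cP_{\cO_v}$ is semilocal. If
$g_0=0$ then $y=0$ and we take $\tilde{y}_v=0$ at all places. By \eqref{eq:Q} there
are $t_v \in K_v^\times$ such that
\begin{equation}\label{eq:t}
  [D_v]-q_0-n\tilde{y}_v=\iota(t_v) \qquad \text{for } v \in \Sigma .
\end{equation}
For almost all $v$ the left-hand side lies in $\Qint$ by Lemma
\ref{lem:integral}(1). We can then take $t_v$ to be a unit, because
$\Pic \cC_{\cO_v}=\Pic C_{k_v}$. With $t_v:=1$ for $v \notin \Sigma$ we get an
id\`ele $t \in \A_K^\times$.

We claim that $t$ lies in the subgroup
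\[
  H := K^\times \cdot \A_K^{\times e} \cdot \A_k^\times \cdot
  \prod_{v \notin \Sigma} K_v^\times .
\]
This subgroup is closed, since $\A_k^\times/k^\times\A_k^{\times N}$ is compact and
the last factor is finite modulo $e$-th powers. It thus suffices to show that
$\chi(t)=0$ for every character $\chi$ which vanishes on $H$. By Lemma
\ref{lem:lift} there is an $A \in B$ with residues $\chi$. Combining
\eqref{eq:reciprocity} and \eqref{eq:t} gives
\[
  \pm\chi(t)=\sum_{v \in \Sigma}\langle A,[D_v]-q_0\rangle_v
  -\sum_{v \in \Sigma}\langle nA,\tilde{y}_v\rangle_v .
\]

Taken over all places the first sum vanishes, since $A$ extends to $X$ and $q_0$ is
global. Let $v \notin \Sigma$. Then $\chi_v=0$, so $A$ extends to $C_{k_v}$, and
$\cO(D_v)-\cL$ is a norm from $C_{\overline{k_v}}$. The term at $v$ is therefore
zero, and the first sum vanishes.

The second sum is zero if $g_0=0$. In general $nA$ lies in $2\Br C$ because $2N$
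divides $n$. So the second sum is the pairing of $nA$ with the image of $y$, to
which the archimedean places do not contribute. It vanishes by Theorem
\ref{thm:saito}. This proves the claim.

Let $\tau \in K^\times$ be the first factor in a decomposition of $t \in H$. Then
$\iota(t_v)=\iota(\tau)$ for all $v \in \Sigma$. The class $q := q_0+\iota(\tau)$
satisfies $q=[D_v]-n\tilde{y}_v$ for all $v \in \Sigma$, and the three assertions
follow.
\end{proof}

\section{Strong approximation}
\subsection{Weighted affine spaces}
Let $W$ be a finite-dimensional $k$-vector space on which $\G_m$ acts linearly with
positive weights. We write the action as $\lambda \cdot w$, which also makes sense
for $\lambda=0$. Let $\cW$ be a model over $\cO_{k,S}$ given by a graded lattice.

We need strong approximation, at all places and up to scaling, for the complement
of a subset of codimension $2$. Closely related statements are proven in
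\cite{WXZ} and \cite{Wan}, and rational curves are used to pass from weak to strong
approximation in \cite{Zha}. We give a short proof which includes an
irreducibility condition. We use Hilbert's irreducibility theorem in the following
form \cite[Ch.~3]{SerTG}. For a connected finite \'etale cover of a dense open
subset of $\A^m_k$, the rational points with a connected fiber are dense in
$\prod_{v \in T} k_v^m$ for every finite set of places $T$.

\begin{lemma}\label{lem:weighted}
Let $\cZ \subset \cW$ be a closed $\G_m$-stable subset which contains the zero
section and whose generic fiber $Z$ has codimension at least $2$. Assume that
$\cW \setminus \cZ$ has an $\cO_v$-point for every $v \notin S$, and put
\[
  \Omega_v := k_v^\times \cdot (\cW \setminus \cZ)(\cO_v)
  \qquad \text{for } v \notin S .
\]
For $v \in S$ let $\Omega_v \subset W(k_v)$ be any non-empty open
$k_v^\times$-stable subset. Let $I \to W^\circ$ be a connected finite \'etale cover
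of a dense open subset of $W$.

Then there is a $w \in W^\circ(k)$ such that $w \in \Omega_v$ for all places $v$ and
the fiber $I_w$ is connected.
\end{lemma}
\begin{proof}
Choose $w_0 \in (W^\circ \setminus Z)(k)$ which has a connected fiber and lies in
$\Omega_v$ for $v \in S$. It lies in $\Omega_v$ for all $v$ outside a finite set
$S'$. By weak approximation there is a $w_1 \in (W \setminus Z)(k)$ which lies in
$\Omega_v$ for all $v \in S'$. For $u \in W$ consider the map
\[
  \gamma: \A^2 \to W, \qquad
  \gamma(a,b) := a^2 \cdot w_0+b^2 \cdot w_1+(ab)\cdot u .
\]
It satisfies $\gamma(\lambda a,\lambda b)=\lambda^2 \cdot \gamma(a,b)$. The
conditions $\gamma(a,b) \in Z$ and $\gamma(a,b) \in \Omega_v$ thus only depend on
$[a:b] \in \PP^1$.

If $ab \neq 0$ then the $u$ with $\gamma(a,b) \in Z$ form a subvariety of
codimension at least $2$. The union of these subvarieties over all $[a:b]$ is not
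dense in $W$. We may therefore fix $u \in W(k)$ such that
$\gamma(\A^2 \setminus \{0\})$ is disjoint from $Z$. The same then holds modulo $v$
for almost all $v$. At these places every point of $\PP^1(k_v)$ is mapped into
$\Omega_v$, as it can be represented by a primitive vector.

At each of the remaining places the set of $[a:b] \in \PP^1(k_v)$ with
$\gamma(a,b) \in \Omega_v$ is open. It is non-empty because it contains $[1:0]$ or
$[0:1]$. The pullback of $I$ along $b \mapsto \gamma(1,b)$ is a finite \'etale cover
of an open neighbourhood of $0$ in $\A^1$, and it is connected because its fiber
over $0$ is. Hilbert's irreducibility theorem gives a $b \in k$ such that
$w:=\gamma(1,b)$ has all the required properties.
\end{proof}

\subsection{Points of large degree}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrality is an open condition, so we may enlarge $S$. We can thus assume that $S$
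is large and that $\cX$ is the standard model. For $v \in S \cap \Sigma$ fix an open
neighbourhood $U_v$ of $D_v$ in the space of points of degree $d$. Let $M/k$ be the
given finite extension.

Choose an $n$ for which Lemma \ref{lem:open} holds at all finite $v \in S$. Let $q$
be the class given by Proposition \ref{prop:class} and represent it by a pair
$(\cL,\delta)$. Then $q \in \Qint$ for $v \notin S$, and $q$ is the class of a point
of $U_v$ for $v \in S \cap \Sigma$.

\emph{The parameter space.} Put $V := H^0(C,\cL)$ and $V_0 := H^0(C,\cL(-P))$. The
map $V \to K$, $s \mapsto s|_P/\delta$ is surjective since $d-r \geq 2g_0-1$. Choose
a $k$-linear section $\sigma: K \to V$ and define
\[
  W := K \oplus V_0, \qquad s: W \to V, \qquad s(z,u) := \sigma(z^e)+u .
\]
The morphism $s$ is finite and surjective. Let $\G_m$ act with weight $N/e_i$ on
$K_i$ and with weight $N$ on $V_0$. Then $s(\lambda \cdot w)=\lambda^N s(w)$, so the
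divisor of $s(w)$ only depends on the orbit of $w$. Note that $s(W(k_v))$ consists of
all sections over $k_v$ whose restriction to $P$ has the form $z^e\delta$.

Let $Z \subset W$ be the set of $w$ such that $s(w)$ is zero or has a multiple zero
at a geometric point of $P$. The bundle $\cL$ is very ample since $d \geq 2g_0+1$.
The conditions on $s(w)$ thus have codimension at least $2$ in $V$, and $Z$ has
codimension at least $2$ in $W$.

\emph{The local conditions.} Choose a finite set $S_1 \supset S$ such that $\cL$,
$\delta$, $\sigma$ and $V_0$ spread out over $\cO_{k,S_1}$. Define
$\cZ \subset \cW$ by the same conditions as $Z$. After enlarging $S_1$ the complement
$\cW \setminus \cZ$ has an $\cO_v$-point for all $v \notin S_1$. We now define open
$k_v^\times$-stable sets $\Omega_v$ for $v \in S_1$.
\begin{itemize}
  \item For $v \in S \setminus \Sigma$ let $\Omega_v := W(k_v)$.
  \item For $v \in S \cap \Sigma$ let $\Omega_v$ be the set of $w \neq 0$ with
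  $\dv s(w) \in U_v$. There is a $D \in U_v$ with $[D]=q$. This means that $D$ is the
  divisor of a section of $\cL$ which restricts to $z^e\delta$ for some
  $z \in K_v^\times$. Hence $\Omega_v \neq \emptyset$.
  \item For $v \in S_1 \setminus S$ let $\Omega_v$ be the set of $w \neq 0$ such that
  the closure of $\dv s(w)$ in $\cC_{\cO_v}$ is disjoint from $\cP$. Since
  $q \in \Qint$, the bundle $\cL$ extends to a line bundle $\cL_v$ on $\cC_{\cO_v}$
  for which some $z^e\delta$ is a trivialization on $\cP_{\cO_v}$. We have
  $H^1(\cC_{\cO_v},\cL_v(-\cP))=0$ for degree reasons, so this trivialization lifts to
  a section of $\cL_v$. Hence $\Omega_v \neq \emptyset$.
\end{itemize}

\emph{Irreducibility.} Let $W^\circ \subset W$ be the dense open subset on which $z$
is invertible, $s(z,u) \neq 0$ and $\dv s(z,u)$ is reduced. Then
\[
  I := \{(w,x) \in W^\circ \times C^\circ : s(w)(x)=0\}
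\]
is a finite \'etale cover of $W^\circ$ of degree $d$. We claim that it is
geometrically irreducible. This is clear if $d=1$, so let $d \geq 2$.

Every component of $I_{\overline{k}}$ dominates $C_{\overline{k}}$ because $\cL$ has
no base points. It thus suffices to show that the hypersurface $s(w)(x)=0$ in $W$ is
irreducible for a geometric generic point $x$ of $C$. If $V_0 \neq 0$ then its
equation is linear and non-constant in $u$, so it is an affine space. If $V_0=0$ then
$d-r=g_0-1$ by Riemann-Roch, which forces $g_0=0$ and $r=d+1 \geq 3$. The equation is
then
\[
  \sum_{\alpha \in P(\overline{k})} c_\alpha(x)\, z_\alpha^{e_\alpha}=0,
\]
where the $c_\alpha$ form a basis of $V_{\overline{k}}$, so that all $c_\alpha(x)$ are
non-zero. The sum of all terms but one is a non-constant squarefree polynomial, so
the equation is irreducible by Eisenstein's criterion. This proves the claim.

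\emph{Conclusion.} Apply Lemma \ref{lem:weighted} to $S_1$ and the connected cover
$I_M \to W^\circ$. We obtain a $w \in W^\circ(k)$ such that $\dv s(w)$ is a single
closed point $x \in C^\circ$ of degree $d$, whose residue field is linearly disjoint
from $M$. It lies in $U_v$ for $v \in S \cap \Sigma$. It is integral at
$v \in S_1 \setminus S$ because it does not meet $\cP$. At $v \notin S_1$ we can scale
$w$ into $(\cW \setminus \cZ)(\cO_v)$, so $x$ is integral by Lemma
\ref{lem:integral}(2).
\end{proof}

We recall the structure of the Brauer group when $C \cong \PP^1_k$
\cite[Lemma 5.2, Prop.~5.1, 5.5]{San}. There is a torsor $T \to X$ under a finite
commutative group scheme which is geometrically the maximal abelian \'etale cover of
$X$. The group $\Br X$ is generated by $\Br k$ and by cup products of $[T]$ with
constant classes. In particular:
\begin{equation}\label{eq:T}
  \text{if } x,x' \in X(k_v) \text{ and } T_x \cong T_{x'}
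  \text{ then } A(x)=A(x') \text{ for all } A \in \Br X .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:hasse}]
Let $(x_v)_v$ be a point of the integral Brauer-Manin set. We have $C \cong \PP^1_k$
by the Hasse principle for conics. The set $C^\circ(k_v)$ is dense in $X(k_v)$ and the
class of the fiber of $T$ is locally constant. So for every $v$ we can choose $d$
distinct points of $C^\circ(k_v)$ over which $T$ has the same fiber as over $x_v$, and
which are integral if $v \notin S$. Let $D_v$ be their sum. By \eqref{eq:T} we have
$\langle A,D_v\rangle_v=d\inv_v A(x_v)$ for all $A \in \Br X$, so $(D_v)_v$ is
orthogonal to $\Br X$. Theorem \ref{thm:main} gives an integral point of degree $d$,
and its third part gives infinitely many residue fields.

If the orders of the stabilizers are pairwise coprime then $T=X$ by
\cite[Rem.~5.3]{San}. All Brauer classes are then constant.
\end{proof}

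\section{Curves failing the Hasse principle in degree \texorpdfstring{$1$}{1}}
\subsection{Non-abelian fundamental groups}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
The abelianization of $\pi_1(X_{\overline{k}})$ is finite, so (1) implies (2) by
\cite[Thm.~1.1]{San}. The integral adelic points of a model form an open set, so (2)
implies (3).

Assume that $\pi_1(X_{\overline{k}})$ is not abelian. It then has a finite non-abelian
quotient $G$ with the same abelianization. There is a finite extension $M/k$ and a
geometrically connected $G$-torsor $Y \to X_M$ such that $Y/[G,G] \cong T_M$. Fix
$x \in C^\circ(k)$. Choose a large $S$ such that $x$ is integral on the standard model
$\cX$ and $Y$ extends to a $G$-torsor over $\cX_{\cO_{M,S}}$.

The fiber of $Y$ over a point of $\cX(\cO_{k,S})$ is a $G$-torsor over $\cO_{M,S}$. By
Hermite's theorem all these fibers split over one finite extension $M'/M$. Let
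$v \notin S$ be a place of large norm which splits completely in $M'$ and fix an
embedding $M' \subset k_v$. The reduction modulo $v$ of every point of
$\cX(\cO_{k,S})$ then has trivial Frobenius in $G$.

Choose $1 \neq h \in [G,G]$. By the Chebotarev density theorem for curves over finite
fields there is a point $\bar{y} \in (\cC \setminus \cP)(\F_v)$ whose Frobenius is
conjugate to $h$. Lift it to $y \in \cX(\cO_v)$. Both $T_x$ and $T_y$ are trivial over
$k_v$. By \eqref{eq:T} the adelic point which equals $y$ at $v$ and $x$ at all other
places lies in $X(\A_k)^{\Br}$.

Let $\cX'$ be the model obtained by blowing up $\cX$ at $\bar{y}$ and removing the
strict transform of the fiber over $v$. Its $\cO_v$-points are those of $\cX$ which
reduce to $\bar{y}$. So its integral Brauer-Manin set contains the above adelic point,
while $\cX'(\cO_{k,S})=\emptyset$. Hence (3) fails.
\end{proof}

\subsection{The signature \texorpdfstring{$(2,3,5)$}{(2,3,5)}}
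We use Klein's quintic resolvent of the icosahedral cover,
\begin{equation}\label{eq:klein}
  \varphi(u) := u^3(u^2+5u+40), \qquad \varphi(u)-1728=(u-3)(u^2+4u+24)^2 .
\end{equation}
The map $\varphi$ is branched over $0$, $1728$ and $\infty$, with ramification indices
$(3,1,1)$, $(2,2,1)$ and $(5)$ respectively. The same holds modulo every prime
$\ell \geq 7$.

\begin{proof}[Proof of Theorem \ref{thm:235}]
The solution $(0,49,7)$ is primitive in $\Z_\ell$ for $\ell \neq 7$, and
$(a^{-1},-1,0)$ is a primitive solution in $\Z_7$.

Let $F_1,\dots,F_m$ be the quintic fields which are unramified outside
$\{2,3,5,7\}$. There are finitely many by Hermite's theorem. Suppose that $a>1$ and
that $(x,y,z)$ is a primitive solution in $\Z$. We will show that for some $i$ no
prime $\ell>7$ dividing $a$ is inert in $F_i$.

A prime which divides two of $ax$, $y$ and $z$ divides the third. Its cube then divides
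$a^2x^2$, so it divides $x$ because $a$ is squarefree. Hence $ax$, $y$ and $z$ are
pairwise coprime. It follows that $7 \nmid axy$. It also follows that $z \neq 0$, since
otherwise $ax=\pm1$. Put
\[
  j := \frac{1728\,y^3}{7z^5}, \qquad \text{so that} \qquad
  j-1728=-\frac{1728\,a^2x^2}{7z^5},
\]
and let $F := \Q[u]/(\varphi(u)-j)$.

The $7$-adic valuation of $j$ is negative and not divisible by $5$. The Newton polygon
shows that $F$ is a field which is totally ramified at $7$. For a prime $\ell>7$ the
intersection multiplicities of $j$ with $0$, $1728$ and $\infty$ are divisible by $3$,
$2$ and $5$ respectively. So $F$ is unramified at $\ell$ by Abhyankar's lemma, as in
\cite[\S3]{DG}. We conclude that $F \cong F_i$ for some $i$.

If $\ell>7$ divides $a$ then $j \equiv 1728 \pmod{\ell}$. By \eqref{eq:klein} the
polynomial $\varphi(u)-j$ has the simple root $3$ modulo $\ell$, and hence a root in
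$\Q_\ell$. So $\ell$ is not inert in $F_i$.

A transitive subgroup of $S_5$ contains a $5$-cycle, so for each $i$ the primes which
are inert in $F_i$ have positive density. The integers which are divisible by no such
prime $\ell>7$ therefore have density $0$. The theorem follows by taking the union over
$i=1,\dots,m$.
\end{proof}

\begin{remark}
Let $\cX_a$ be the quotient of the punctured cone $a^2x^2+y^3=7z^5$ over $\Z$ by
$\G_m$, acting with weights $(15,10,6)$. It is an integral model of a stacky curve of
signature $(0;2,3,5)$. For almost all $a$ as in Theorem \ref{thm:235} we have
$\cX_a(\Z)=\emptyset$. On the other hand, Corollary \ref{cor:hasse} shows that
$\cX_a(\cO_L) \neq \emptyset$ for infinitely many number fields $L$ of each degree
$d \geq 2$. Such a point is a solution for which $x$, $y$ and $z$ are sections without
a common zero of the powers $\mathfrak{a}^{15}$, $\mathfrak{a}^{10}$ and
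$\mathfrak{a}^{6}$ of a fractional ideal $\mathfrak{a}$, which need not be principal.
\end{remark}

\end{document}
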